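\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\diag}{{\rm diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
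\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{A short proof of the secondary term\\ in the first moment of $|\Sel_2(E)|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shankar and Taniguchi showed that the sum of $|\Sel_2(E)|$ over the elliptic curves $E/\Q$ of height less than $X$ is a linear combination of $X^{5/6}$ and $X^{3/4}$, up to an error of $O_\epsilon(X^{3/4-1/3804+\epsilon})$. We give a short proof of this theorem, with $1/84$ in place of $1/3804$. The starting point is to count each rational orbit of binary quartic forms through the Euler characteristics of its trees of integral models.
\end{abstract}

\tableofcontents

\section{Introduction}

According to the model of Poonen and Rains \cite{PR}, the $2$-Selmer group of an elliptic curve over $\Q$ should have three elements on average. Bhargava and Shankar \cite{BS} proved that it does when the curves are ordered by height. In the tables of Balakrishnan--Ho--Kaplan--Spicer--Stein--Weigandt \cite{data}, however, the average stays below $3$. Motivated by this, Shankar and Taniguchi \cite{ST} refined the result of \cite{BS} to an asymptotic formula with two terms. The purpose of this article is to give a much shorter proof of their formula, which also leads to a smaller error term.

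Let $\EE$ be the set of elliptic curves $E_{AB}:y^2=x^3+Ax+B$ with $A,B\in\Z$ such that no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. It contains one curve from each isomorphism class over $\Q$. Put $H(E_{AB}):=\max\{4|A|^3,27B^2\}$, and write $\EE_X^\pm$ for the set of $E\in\EE$ with $H(E)<X$ whose discriminant has sign $\pm$. We prove the following.

\begin{Theorem}\label{main}
There are constants $C(\EE)^\pm$ such that
\begin{equation*}
\sum_{E\in\EE_X^\pm}|\Sel_2(E)|=3\cdot\sum_{E\in\EE_X^\pm}1+C(\EE)^\pm X^{3/4}+O_\epsilon(X^{3/4-1/84+\epsilon}).
\end{equation*}
\end{Theorem}

\noindent With $1/3804$ in place of $1/84$, this is \cite[Theorem 1]{ST}. As in that paper, the constants $C(\EE)^\pm$ are obtained as convergent series which we do not evaluate. The paper \cite{ST} also treats more general weights and proves a uniformity estimate of independent interest; we do not reprove those results.

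No result of \cite{ST} is used here. Apart from classical facts, we need three inputs: the parametrization of Selmer elements by binary quartic forms, together with its reduction theory; Bhargava's theorem \cite{Bh} that the $2$-torsion in the class groups of cubic fields is bounded on average; and the main theorem of \cite{BS}. The last of these serves only to identify the leading constant, as it does in \cite{ST}.

\subsubsection*{Outline of the proof}

Set $Y=X^{1/6}$, so that the two terms we seek have sizes $Y^5$ and $Y^{9/2}$. In \cite{BS} and \cite{ST}, Selmer elements are counted as $\PGL_2(\Z)$-orbits of integral binary quartic forms $f$, whose coefficients typically have size $Y$. Each orbit has weight $\prod_p\ell_p(f)/m_p(f)$, where $\ell_p$ detects solubility over $\Q_p$ and $m_p(f)$ is the number of integral models of $f$ at $p$. Shankar and Taniguchi expand this weight as a sum over $n$ of functions of period $n^2$. They must evaluate the terms with $n$ slightly beyond $Y^{1/2}$, where the period exceeds the range of the coefficients. For this they use exponential sums over orbits modulo $p^2$, smoothing, and Poisson summation. Larger $n$ are discarded by a uniformity estimate. Its proof combines the parametrization of quartic rings, Nakagawa's count of suborders, a bound for symmetric matrices of given determinant, and the Ekedahl sieve. Three observations allow us to avoid all of these steps.

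First, the integral models of $f$ at $p$ form a finite tree, and a finite tree has Euler characteristic $1$. We may therefore replace $1/m_p(f)$ by
\[
1-\tfrac12\rho_p(f),
\]
where $\rho_p(f)$ is the number of models adjacent to $f$. For squarefree $n$, the function $\prod_{p\mid n}\rho_p$ still has period $n^2$. But it is a sum of characteristic functions of lattices, and these lattices contain five explicit independent vectors whose length is typically $O(n)$. Thus it behaves as if its period were $n$, and Davenport's lemma on lattice points is enough to sum it.

Second, we remove the primes $p>Y$ before expanding the weight, while we are still counting rational orbits. Such a prime matters only if it divides the index of $\Z[x]/(x^3+Ax+B)$ in its maximal order. The cubic field then has discriminant $O(Y^4)$, and the usual $2$-descent bound, summed with Bhargava's theorem, shows that these curves are negligible.

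Third, for the primes $p\leq Y$ we use a combinatorial sieve inequality. Its remainder consists of finitely many functions of the same kind as its main term, so a single counting result handles both.

\medskip

Several of the ingredients come from earlier work. The averaging method is that of \cite{Bh,BS}. Slicing by the leading coefficient is due to Bhargava--Shankar--Tsimerman \cite{BST}, and was applied to quartic forms in \cite[\S4]{ST}. The description of $m_p$ as a count of vertices of the Bruhat--Tits tree appears in \cite[\S5.2]{ST}; see also Sadek \cite{Sadek} for the enumeration of minimal models. Weighting by an Euler characteristic is the idea behind Kottwitz's Euler--Poincar\'e functions \cite{Ko}. Our approximation of local solubility is a variant of that in \cite[\S5.3]{ST}, and the idea of bounding the tail by counting short elements of cubic rings is taken from \cite[\S7]{ST}. The sieve inequality is an iterated Buchstab identity, as in Brun's sieve \cite[Chapter 6]{FI}.

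\medskip

We introduce the new weight in \S\ref{sec:param} and prove the counting result in \S\ref{sec:count}. The local factors of the weight are approximated in \S\ref{sec:local}, and the large primes are removed in \S\ref{sec:unif}. Theorem \ref{main} is deduced in \S\ref{sec:proof}. Throughout, the sign $\pm$ is fixed and $Y=X^{1/6}\geq3$. Implied constants depend at most on $\epsilon$, a small positive number whose value may change from line to line.

\section{Parametrization results}\label{sec:param}

In \S2.1 we recall how binary quartic forms represent Selmer elements. In \S2.2 we construct a weight on integral orbits whose sum over a rational orbit is easily computed.

\subsection{Binary quartic forms and $2$-Selmer groups}

For a ring $R$, let $V(R)$ be the module of forms $f(x,y)=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$ over $R$. We also write $f=(a,b,c,d,e)$, and use primed letters for the coefficients of a form $f'$. The group $G=\PGL_2$ acts on $V$ by $(gf)(x,y)=f((x,y)g)/\det(g)^2$, with invariants
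\[
I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27b^2e-2c^3.
\]
Put $A(f):=-I/48$ and $B(f):=-J/1728$. The discriminant of $f$ is $\Delta(f)=-2^{12}(4A(f)^3+27B(f)^2)$. It lies in the ideal $(a,b^2)$ of $\Z[a,b,c,d,e]$. When $\Delta(f)\neq0$, we set $E_f:=E_{A(f)B(f)}$ and $H(f):=H(E_f)$.

A form is {\it soluble} over a field if $z^2=f(x,y)$ has a solution there with $(x,y)\neq(0,0)$. It is {\it locally soluble} if it is soluble over $\R$ and over every $\Q_p$. By a {\it class} we mean a $G(\Q)$-equivalence class of forms in $V(\Z)$ with nonzero discriminant. The following statements are Theorems 3.2, 3.5 and 3.1 of \cite{BS}, respectively. Part (b) goes back to Birch and Swinnerton-Dyer \cite{BSD}.

\begin{theorem}\label{th:BS}
{\rm (a)} If $k$ is a field of characteristic $0$ and $f\in V(k)$ has nonzero discriminant, then $\Stab_{G(k)}(f)\cong E_f(k)[2]$.

{\rm (b)} For $E\in\EE$, the group $\Sel_2(E)$ is in bijection with the set of locally soluble classes with $E_f=E$. The forms with $E_f=E$ that have a rational linear factor make up exactly one class.

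{\rm (c)} The average of $|\Sel_2(E)|$ over $\EE_X^\pm$ tends to $3$ as $X\to\infty$.
\end{theorem}

Let $\cB_p\subset V(\Z_p)$ be the set of forms whose reduction modulo $p$ is a constant (possibly zero) times the square of a quadratic form. We will use the following standard fact.

\begin{lemma}\label{lem:insol}
If $f\in V(\Z_p)$ is insoluble over $\Q_p$, then $a$ divides $b^2$ in $\Z_p$. If also $p\geq5$, then $f\in\cB_p$.
\end{lemma}

\begin{proof}
If $v_p(a)>2v_p(b)$, then $f(1,y)$ has a root by Hensel's lemma. This gives the first claim. Now let $p\geq5$ and $f\notin\cB_p$. It is enough to find a smooth $\F_p$-point on $z^2=\bar f$. If $\bar f$ has no repeated root, Hasse's bound provides one. Otherwise the repeated root is unique, hence rational, and we may assume that $\bar f=y^2Q(x,y)$ with $Q$ of nonzero discriminant. Then $z^2=Q(x,1)$ is a smooth affine conic, and it has at least $p-1$ points.
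\end{proof}

\subsection{The tree of integral models}

The cosets $G(\Z_p)g$, for $g\in G(\Q_p)$, are the vertices of the Bruhat--Tits tree \cite[Chapter II, \S1]{Serre}, on which $G(\Q_p)$ acts by right multiplication. Let $\delta=\diag(1,p)$. For $j\geq1$, there are $(p+1)p^{j-1}$ vertices at distance $j$ from the trivial coset. Each is represented by $\delta^j\gamma$ for some $\gamma\in\GL_2(\Z_p)$, and the path leading to it consists of the cosets of $\delta^i\gamma$ for $0\leq i\leq j$. The vertices at distance $1$ correspond to the points of $\PP^1(\F_p)$, through the first row of $\gamma$. We have
\begin{equation}\label{eq:delta}
\delta^jf=(a/p^{2j},\,b/p^j,\,c,\,p^jd,\,p^{2j}e).
\end{equation}

For $f\in V(\Z_p)$, let $T_p(f)$ be the set of vertices $G(\Z_p)g$ with $gf\in V(\Z_p)$. If such a vertex has distance $j$ from the trivial coset, we call $gf$ a {\it model of $f$ at distance $j$}. Let $\rho_p(f)$ be the number of vertices of $T_p(f)$ at distance $1$. The function $\rho_p$ is $G(\Z_p)$-invariant, periodic modulo $p^2$, and at most $p+1$. Moreover,
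\begin{equation}\label{eq:rho4}
\rho_p(f)\leq4\quad\mbox{if }f\notin p^2V(\Z_p),
\end{equation}
since each point of $\PP^1(\F_p)$ that it counts is a root of whichever of $f$ and $f/p$ is primitive.

\begin{lemma}\label{lem:tree}
Let $f\in V(\Z_p)$ with $\Delta(f)\neq0$. Then $T_p(f)$ spans a finite subtree, whose vertices lie within distance $v_p(\Delta(f))/2$ of the trivial coset, and
\[
\sum_{g\in T_p(f)}\bigl(1-\tfrac12\rho_p(gf)\bigr)=1.
\]
\end{lemma}

\begin{proof}
Suppose that $\delta^j\gamma f$ is integral. By \eqref{eq:delta}, so is $\delta^i\gamma f$ for $0\leq i\leq j$, and hence $T_p(f)$ is connected. Since $\Delta\in(a,b^2)$, we also have $p^{2j}\mid\Delta(\gamma f)=\Delta(f)$. Finally, $\rho_p(gf)$ is the degree of the vertex $g$ in $T_p(f)$. The sum is therefore the number of vertices minus the number of edges.
\end{proof}

Define $s_p:V(\Z_p)\to\{0,1\}$ by setting $s_p(f)=1$ exactly when $f$ is soluble over $\Q_p$ and $(A(f),B(f))$ belongs to $\Z_p^2\setminus(p^4\Z_p\times p^6\Z_p)$. This function takes the same value on all models of $f$. Our weights are
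\begin{equation*}
\phi_p:=s_p\cdot\bigl(1-\tfrac12\rho_p\bigr),\qquad\phi:=\prod_{p\leq Y}\phi_p.
\end{equation*}
We have $|\phi_p|\leq1$ for every $p$. For $p\leq3$ this is because $\rho_p\leq p+1$. For $p\geq5$ it follows from \eqref{eq:rho4}, as $s_p$ vanishes on $p^2V(\Z_p)$.

\begin{proposition}\label{prop:mass}
Let $f\in V(\Z)$ with $\Delta(f)\neq0$, and let $f'$ run over representatives of the $G(\Z)$-orbits in its class. Then
\begin{equation}\label{eq:mass}
\sum_{f'}\frac{\phi(f')}{|\Stab_{G(\Z)}(f')|}=\frac1{|E_f(\Q)[2]|}\prod_{p\leq Y}s_p(f)\prod_{p>Y}|T_p(f)|.
\end{equation}
\end{proposition}

\begin{proof}
After multiplication by $|\Stab_{G(\Q)}(f)|=|E_f(\Q)[2]|$, the left side becomes the sum of $\phi(gf)$ over the cosets $g\in G(\Z)\backslash G(\Q)$ with $gf\in V(\Z)$. By the local-global correspondence for lattices in $\Q^2$, these cosets are in bijection with $\prod_pT_p(f)$. The sum therefore factors over $p$, and Lemma \ref{lem:tree} evaluates the factors with $p\leq Y$.
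\end{proof}

\section{Secondary terms in weighted counts of binary quartic forms}\label{sec:count}

In \S3.1, we use the averaging method to turn sums over orbits into sums over forms. In \S3.2, we find two main terms for any weight that is invariant under enough short translations. In \S3.3, we exhibit such translations for the weights built from the $\rho_p$.

\subsection{Preliminaries}

Let $\Omega$ be the set of $\R$-soluble forms $f\in V(\R)$ with $\pm\Delta(f)>0$ and $H(f)<1$. By \cite[\S2.1]{BS}, there is a bounded semialgebraic set $\RR\subset\Omega$ containing exactly one element of each $G(\R)$-orbit in $\Omega$. By Theorem \ref{th:BS}(a), the stabilizers in $G(\R)$ of the elements of $\Omega$ all have the same order $\sigma\in\{2,4\}$. Gauss's fundamental domain $\FF$ for $G(\Z)\backslash G(\R)$ consists of the elements $g_{u,t}k$, where $k$ is a rotation and
\[
g_{u,t}=\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix},\qquad|u|\leq\tfrac12,\quad t\geq(1-u^2)^{1/4}.
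\]
We use the Haar measure $dg=t^{-2}\,du\,d^\times t\,dk$, where the rotations have total mass $1$. Fix a compact semialgebraic set $G_0\subset G(\R)$ of positive volume with $\SO_2(\R)G_0=G_0$, and put
\[
\beta(f):=\frac{\#\{g\in G_0:g^{-1}f\in\RR\}}{\sigma\Vol(G_0)}.
\]
The function $\beta$ is nonnegative and $\SO_2(\R)$-invariant. It is a finite linear combination of characteristic functions of bounded semialgebraic sets. For $f\in\Omega$, exactly $\sigma$ elements $g\in G(\R)$ satisfy $g^{-1}f\in\RR$, and so $\int_{G(\R)}\beta(g^{-1}f)\,dg=\one_\Omega(f)$. For any function $\Phi:V(\Z)\to\R$, invariant or not, define
\begin{equation}\label{eq:N}
N(\Phi):=\int_\FF\sum_{\substack{f\in V(\Z)\\a\neq0}}\Phi(f)\,\beta(g^{-1}f/Y)\,dg.
\end{equation}
Then $N$ is linear, and $N(\Phi)\geq0$ if $\Phi\geq0$. The forms that contribute for $g=g_{u,t}k$ satisfy
\begin{equation}\label{eq:box}
a\ll t^{-4}Y,\quad b\ll t^{-2}Y,\quad c\ll Y,\quad d\ll t^2Y,\quad e\ll t^4Y.
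\end{equation}
As $a\neq0$, only the range $1\ll t\ll Y^{1/4}$ occurs.

\begin{lemma}\label{lem:unfold}
If $\Phi$ is $G(\Z)$-invariant and $|\Phi|\leq1$, then
\[
N(\Phi)=\sum_f\frac{\Phi(f)}{|\Stab_{G(\Z)}(f)|}+O(Y^{4+\epsilon}),
\]
where $f$ runs over the $G(\Z)$-orbits of forms in $V(\Z)\cap Y\Omega$ with no rational linear factor.
\end{lemma}

\begin{proof}
A form with no rational linear factor has $a\neq0$. The contribution of these forms to \eqref{eq:N} thus unfolds to the stated sum. For the other forms we argue as in \cite[Lemma 2.3]{BS}. The box \eqref{eq:box} contains $O(Y^4)$ integral forms with $e=0$. If $ae\neq0$, then the coefficients of a primitive linear factor divide $a$ and $e$. So each of the $O(Y^4)$ choices of $(a,b,d,e)$ allows $O(Y^\epsilon)$ linear factors, and each factor determines $c$. Since $\FF$ has finite volume, the lemma follows.
\end{proof}

We count lattice points with Davenport's lemma \cite{Dav}. It states that the number of integer points in a bounded semialgebraic subset of $\R^n$ differs from its volume by $O(1+v)$, where $v$ is the largest volume of a projection of the set to a proper coordinate subspace. The implied constant depends only on $n$ and on the {\it complexity} of the set, that is, the number and degrees of its defining inequalities.

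\begin{lemma}\label{lem:dav}
Let $L\subset\R^4$ be a lattice with successive minima $\mu_1\leq\dots\leq\mu_4$. Let $S$ be a semialgebraic set of bounded complexity and diameter $O(Z)$, where $Z\gg\mu_3$. Then every translate of $L$ meets $S$ in $(\Vol(S)+O(\mu_4Z^3))/\det L$ points.
\end{lemma}

\begin{proof}
In the coordinates given by a Minkowski reduced basis of $L$, the set $S$ lies in a box with sides $O(Z/\mu_i)$. As $Z/\mu_3\gg1$, the error in Davenport's lemma is $O(Z^3/\mu_1\mu_2\mu_3)$. Finally, $\mu_1\mu_2\mu_3\mu_4\asymp\det L$.
\end{proof}

\subsection{Slicing by the leading coefficient}

For a periodic function $\Phi$ on $V(\Z)$ or $V(\Z_p)$, let $\nu(\Phi)$ be its mean value, and let $\nu_a(\Phi)$ be its mean value on the forms with leading coefficient $a$. We abbreviate $\nu(\one_S)$ to $\nu(S)$. A function or set that is periodic modulo $q$ is {\it scale invariant} if it is unchanged when forms are multiplied by an integer prime to $q$. We write $|\cdot|$ for the Euclidean length of the coefficient vector of a form.

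\begin{proposition}\label{prop:slice}
Let $m$ be a positive integer and let $\lambda\geq m$. Let $\Phi,\Psi:V(\Z)\to\R$ be periodic modulo $m^2$, with $|\Phi|\leq\Psi$ and with $\Psi$ scale invariant. Suppose that both are invariant under translation by linearly independent forms $v_0,\dots,v_4\in V(\Z)$, where $v_1,\dots,v_4$ have leading coefficient $0$ and
\[
|v_1|,|v_2|,|v_3|\ll m,\qquad|v_0|,|v_4|\ll\lambda.
\]
Put $\theta=m^\epsilon\lambda\,\nu(\Psi)$. Then there are constants $c_{5/6}(\Phi)$ and $c_{3/4}(\Phi)$, independent of $Y$, such that
\begin{equation}\label{eq:exp}
\begin{gathered}
N(\Phi)=c_{5/6}(\Phi)Y^5+c_{3/4}(\Phi)Y^{9/2}+O\bigl(\theta\,Y^{1+\epsilon}(Y+m)^3\bigr),\\
c_{5/6}(\Phi)\ll\theta/m,\qquad c_{3/4}(\Phi)\ll\theta/m^{1/2}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By scale invariance, $\nu_a(\Psi)$ depends only on $\gcd(a,m^2)$. A proportion $\gg m^{-\epsilon}/\gcd(a,m^2)$ of the residues modulo $m^2$ share this gcd, so $\nu_a(\Psi)\ll m^\epsilon\gcd(a,m^2)\nu(\Psi)$. Summing over $a$ and using the divisor bound, we obtain
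\begin{equation}\label{eq:slices}
\sum_{0<|a|\leq T}\nu_a(\Psi)\ll m^\epsilon\nu(\Psi)\,T\qquad\mbox{for all }T>0.
\end{equation}

\noindent{\bf Step 1: Counting in a slice.} Fix $a$, $u$ and $t$. The range \eqref{eq:box} for $(b,c,d,e)$ is covered by $O(t^6)$ disjoint cubes of side $Y$. The lattice $L\subset\Z^4$ spanned by $v_1,\dots,v_4$ has $\mu_3\ll m$ and $\mu_4\ll\lambda$, and $\Phi$ is constant on each of its cosets in the slice. We apply Lemma \ref{lem:dav}, with $Z=Y+m$, in each cube and to each coset. This gives
\[
\sum_{b,c,d,e\in\Z}\Phi(f)\,\beta(g_{u,t}^{-1}f/Y)=\nu_a(\Phi)\,Y^4t^4\,w(t^4a/Y)+O\bigl(\nu_a(\Psi)\,\lambda\,t^6(Y+m)^3\bigr),
\]
where $w(\alpha)$ is the integral of $\beta$ over the real forms with leading coefficient $\alpha$. The function $w$ is bounded and has bounded support. By \eqref{eq:slices}, the errors for $0<|a|\ll t^{-4}Y$ add up to $O(\theta\,t^2Y(Y+m)^3)$. Integrating against $t^{-2}\,du\,d^\times t$ over $1\ll t\ll Y^{1/4}$ yields the error term in \eqref{eq:exp}.

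\medskip

\noindent{\bf Step 2: Summing over the slices.} After the substitution $\alpha=t^4|a|/Y$, the main terms contribute
\begin{equation}\label{eq:mainterms}
\frac{Y^{9/2}}4\sum_{\eta\in\{1,-1\}}\int_{-1/2}^{1/2}\int_0^\infty\Bigl(\sum_{0<a\leq\alpha Y/(1-u^2)}\frac{\nu_{\eta a}(\Phi)}{a^{1/2}}\Bigr)\frac{w(\eta\alpha)}{\alpha^{1/2}}\,d\alpha\,du
\end{equation}
to $N(\Phi)$. Put $D_\eta(T):=\sum_{0<a\leq T}\nu_{\eta a}(\Phi)-\nu(\Phi)T$. The leading coefficient of $v_0$ is nonzero and is $O(\lambda)$. Its absolute value is a period of $a\mapsto\nu_a(\Phi)$, and hence of $D_\eta$. Together with \eqref{eq:slices}, this shows that
\[
D_\eta(T)\ll m^\epsilon\nu(\Psi)\min(T,\lambda)\leq\theta\,T^\epsilon.
\]
By partial summation, for all $T>0$ we have
\[
\sum_{0<a\leq T}\frac{\nu_{\eta a}(\Phi)}{a^{1/2}}=2\nu(\Phi)T^{1/2}+\kappa_\eta+O(\theta\,T^{\epsilon-1/2}),\qquad\mbox{where }\kappa_\eta:=\frac12\int_0^\infty\frac{D_\eta(x)}{x^{3/2}}\,dx.
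\]
Insert this in \eqref{eq:mainterms}. The last term contributes $O(\theta Y^{4+\epsilon})$, and the first two give the main terms of \eqref{eq:exp}, with
\[
c_{5/6}(\Phi)=\frac\pi6\,\nu(\Phi)\int_\R w(\alpha)\,d\alpha,\qquad c_{3/4}(\Phi)=\frac14\sum_\eta\kappa_\eta\int_0^\infty\frac{w(\eta\alpha)}{\alpha^{1/2}}\,d\alpha.
\]
Since $\lambda\geq m$, we have $|\nu(\Phi)|\leq\theta/m$ and $\kappa_\eta\ll m^\epsilon\nu(\Psi)\lambda^{1/2}\leq\theta/m^{1/2}$.
\end{proof}

\subsection{Forms with a marked adjacent model}

For squarefree $n$, put $\rho_n:=\prod_{p\mid n}\rho_p$. The next result takes the place of the Fourier analysis in \cite{ST}.

\begin{proposition}\label{prop:rho}
Let $m=nq$, where $n$ is squarefree and prime to $q$. Let $\chi,\chi^*:V(\Z)\to\R$ be periodic modulo $q$, with $|\chi|\leq\chi^*$ and with $\chi^*$ scale invariant. Then \eqref{eq:exp} holds for $\Phi=\rho_n\chi$ with $\theta=m^\epsilon q\,\nu(\chi^*)/n$.
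\end{proposition}

\begin{proof}
For $r\in\PP^1(\Z/n\Z)$, let $\Lambda_r$ be the set of $f\in V(\Z)$ such that, for every $p\mid n$, the vertex corresponding to $r\bmod p$ lies in $T_p(f)$. In coordinates in which $r\equiv(1:0)\pmod p$, the condition at $p$ is that $p^2\mid a$ and $p\mid b$. Thus $\Lambda_r$ is a lattice of index $n^3$, and $\rho_n=\sum_r\one_{\Lambda_r}$. The same description shows that $ll'Q\in\Lambda_r$ whenever $Q$ is an integral quadratic form and $l,l'$ are integral linear forms vanishing at $r$ modulo $n$.

Such linear forms make up a lattice of index $n$ in $\Z x+\Z y$. Take a reduced basis $l_1,l_2$ of it, so that $|l_1|\leq|l_2|$ and $n\leq|l_1||l_2|\ll n$. Choose $z\in\{x,y\}$ not proportional to $l_1$, and $l\in\{l_1,l_2\}$ not proportional to $y$. Then the five forms
\[
v_0=q\,x^2l^2,\quad v_1=q\,xy\,l_1^2,\quad v_2=q\,y^2l_1^2,\quad v_3=q\,yz\,l_1l_2,\quad v_4=q\,yz\,l_2^2
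\]
lie in $q\Lambda_r$. They are linearly independent: three of $v_1,\dots,v_4$ span the multiples of $yz$, the fourth is a multiple of $y$ but not of $yz$, and $v_0$ is not a multiple of $y$. Hence Proposition \ref{prop:slice} applies to the pair $\one_{\Lambda_r}\chi$, $\one_{\Lambda_r}\chi^*$, with $\lambda=q|l_2|^2$. The second function has mean value $n^{-3}\nu(\chi^*)$. On summing over $r$, we see that it remains to prove $\sum_r|l_2|^2\ll n^{2+\epsilon}$.

If $h$ is the gcd of $n$ and the coefficients of a linear form, then that form vanishes at $\prod_{p\mid h}(p+1)\leq h^2$ points of $\PP^1(\Z/n\Z)$. Therefore
\[
\sum_r|l_2|^2\ll n^2\sum_r\frac1{|l_1|^2}\leq n^2\sum_{h\mid n}\ \sum_{\substack{v\in h\Z^2\\0<|v|\leq n}}\frac{h^2}{|v|^2}\ll n^{2+\epsilon},
\]
as required.
\end{proof}

\section{Periodic approximations of the local weights}\label{sec:local}

The factor $s_p$ of $\phi_p$ is not periodic. In \S4.1, we show that it is determined modulo $p^k$ away from a set of density $O(p^{-k-2})$. In \S4.2, we deduce an expansion of $\phi_p$ into functions to which Proposition \ref{prop:rho} applies.

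\subsection{Solubility and minimality}

\begin{lemma}\label{lem:S}
For each prime $p$, there are subsets $S_1\supset S_2\supset\cdots$ of $V(\Z_p)$ with the following properties for all $k\geq1$.
\begin{itemize}
\item[{\rm (a)}] The set $S_k$ is periodic modulo $p^k$ and scale invariant, and $\nu(S_k)\ll p^{-k-1}$.
\item[{\rm (b)}] If $f\equiv f'\pmod{p^k}$ and neither form lies in $S_{k+1}$, then $s_p(f)=s_p(f')$.
\item[{\rm (c)}] If $s_p(f)=0$, then $f\in S_1$. If in addition $\rho_p(f)\neq0$, then $f\in S_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\geq5$ we take $S_k=S_k'\cup S_k''$, where $S_k'$ accounts for solubility and $S_k''$ for the condition on $(A,B)$.

\medskip

\noindent{\bf Step 1: Solubility for $p\geq5$.} Let $S'_{2j}$ be the set of $f\in\cB_p$ that have a model at distance $j$. Let $S'_{2j+1}$ be the set of $f\in\cB_p$ that have a model at distance $j$ which also lies in $\cB_p$. In particular, $S_1'=\cB_p$. The set $S_k'$ is $G(\Z_p)$-invariant and scale invariant, and by \eqref{eq:delta} it is periodic modulo $p^k$. The sets decrease with $k$, because if $j\geq1$ and both $f$ and $\delta^{j+1}f$ are integral, then $\delta^jf\equiv cx^2y^2\pmod p$.

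Clearly $\nu(\cB_p)\ll p^{-2}$. For $j\geq1$, the integral forms $f$ with $\delta^jf$ integral are the forms $(p^{2j}a_1,p^jb_1,c,d,e)$, and they have density $p^{-3j}$. For such a form,
\[
f\in\cB_p\iff d^2\equiv4ce\!\!\pmod p,\qquad\delta^jf\in\cB_p\iff b_1^2\equiv4a_1c\!\!\pmod p.
\]
The first congruence has $p^4$ solutions $(a_1,b_1,c,d,e)\in\F_p^5$, and the two together have $p^3$. As there are $O(p^j)$ vertices at distance $j$, we obtain $\nu(S_k')\ll p^{-k-1}$ for all $k$.

Now suppose that $f\equiv f'\pmod{p^k}$, with $f$ soluble and $f'$ insoluble. We claim that one of them lies in $S'_{k+1}$. Both lie in $\cB_p$ by Lemma \ref{lem:insol}. After applying an element of $G(\Z_p)$ to both, we may assume that $a$ is a square. Since $a'$ is not a square, $p^k$ divides $a$ and $a'$. By Lemma \ref{lem:insol}, it then divides $b'^2$, and so also $b^2$. If $k=2j-1$, then the squares $a$ and $b^2$ are divisible by $p^{2j}$, and $f\in S'_{k+1}$. If $k=2j$, then $\delta^jf'$ is integral and insoluble. It therefore lies in $\cB_p$, and $f'\in S'_{k+1}$.

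\medskip

\noindent{\bf Step 2: Minimality for $p\geq5$.} For $k\leq6$, let $S_k''$ be defined by the conditions $p^{\min(k,4)}\mid I$ and $p^k\mid J$. For $k>6$, let it be empty. Then $s_p(f)=1$ exactly when $f$ is soluble and $f\notin S_6''$. The set $S_6''$ is contained in $S''_{k+1}$ for $k\leq5$, and is periodic modulo $p^k$ for $k\geq6$. Together with Step 1 and Lemma \ref{lem:insol}, this proves (b) and (c). For (a), it remains to bound $\nu(S_k'')$ when $k\leq6$.

A primitive form is nonzero at one of any five given points of $\PP^1(\F_p)$. So, at the cost of a factor of $5$, we may bound the density of the primitive forms in $S''_k$ under the assumption that $a$ is a unit. For fixed $a$ and $b$, the substitution $x\mapsto x-by/(4a)$ preserves the measure on $(c,d,e)$ and makes $b=0$. Then
\[
I=12ae+c^2,\qquad J=72ace-27ad^2-2c^3.
\]
Given $a$ and $c$, the condition on $I$ fixes $e$ modulo $p^{\min(k,4)}$. Given also $e$, the condition on $J$ fixes $d^2$ modulo $p^k$, which confines $d$ to at most two classes modulo $p^{\lceil k/2\rceil}$. This suffices, because $\min(k,4)+\lceil k/2\rceil\geq k+1$ for $1\leq k\leq6$. The imprimitive forms have density $p^{-5}$, which is small enough if $k\leq4$. For $k=5,6$, an imprimitive $f\in S_k''$ has $f/p\in S_1''$, so these forms have density $O(p^{-7})$.

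\medskip

\noindent{\bf Step 3: The primes $2$ and $3$.} Here we let $S_k$ be the set of forms that have a model at distance $j=\max(0,\lfloor k/2\rfloor-6)$. Its density is $O(p^{-2j})$, which gives (a) since $p$ is bounded. For $k\leq13$ we have $S_k=V(\Z_p)$. Thus (c) holds, and in (b) we may assume that $k\geq13$. The condition on $(A,B)$ is periodic modulo $p^{12}$, so only solubility is at issue. Let $f$ and $f'$ be as in Step 1, with $a$ a square. Every element of $1+p^3\Z_p$ is a square, so $p^{k-2}$ divides $a'$, and hence $b'^2$. Then $f'$ has a model at distance $\lfloor k/2\rfloor-1$, and so $f'\in S_{k+1}$.
\end{proof}

\subsection{Expanding the weights}

We now define approximations $F_{p,k}$ to $\phi_p$, beginning with $F_{p,0}:=1$. By Lemma \ref{lem:S}(b), there is a function $\chi_p:V(\Z_p)\to\{0,-1\}$, periodic modulo $p$, with $1+\chi_p=s_p$ outside $S_2$. Put
\[
F_{p,1}:=1+\chi_p-\tfrac12\rho_p.
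\]
By Lemma \ref{lem:S}(c), we have $|\chi_p|\leq\one_{S_1}$, and $F_{p,1}=\phi_p$ outside $S_2$. For $k\geq2$, the function $\rho_p$ is periodic modulo $p^k$. So Lemma \ref{lem:S}(b) lets us choose $F_{p,k}$, periodic modulo $p^k$ and with $|F_{p,k}|\leq1$, that agrees with $\phi_p$ outside $S_{k+1}$. For $k\geq1$, set
\[
\psi_{p^k}:=F_{p,k}-F_{p,k-1},\qquad
\psi^*_{p^k}:=\begin{cases}\one_{S_1}+\frac12\rho_p&\mbox{if }k=1,\\(2+\rho_p)\one_{S_2}&\mbox{if }k=2,\\2\cdot\one_{S_k}&\mbox{if }k\geq3.\end{cases}
\]
Then
\begin{equation}\label{eq:major}
|\psi_{p^k}|\leq\psi_{p^k}^*\qquad\mbox{and}\qquad|\phi_p-F_{p,k-1}|\leq\psi^*_{p^k}.
\end{equation}
Indeed, for $k=1$ this follows from Lemma \ref{lem:S}(c). For $k\geq2$, the left sides vanish outside $S_k$, and on $S_k$ the triangle inequality suffices. For every positive integer $m$, define functions on $V(\Z)$ by $\psi_m:=\prod_{p^k\parallel m}\psi_{p^k}$ and $\psi_m^*:=\prod_{p^k\parallel m}\psi^*_{p^k}$. They do not depend on $Y$.

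\begin{corollary}\label{cor:psi}
For $\Phi=\psi_m$ and for $\Phi=\psi_m^*$, the estimates \eqref{eq:exp} hold with $\theta=m^\epsilon/\rad(m)$, where $\rad(m)$ is the product of the primes dividing $m$.
\end{corollary}

\begin{proof}
Put $\chi_p^*=\one_{S_1}$, and for $k\geq2$ put $\chi_{p^k}=\psi_{p^k}$ and $\chi^*_{p^k}=\psi^*_{p^k}$. For every $k\geq1$, the functions $\chi_{p^k}$ and $\chi^*_{p^k}$ are periodic modulo $p^k$. The second is scale invariant, bounds the first in absolute value, and has mean value $O(p^{-k-1})$. For $k=2$, the last claim uses \eqref{eq:rho4}, which gives $\nu(\rho_p\one_{S_2})\leq4\nu(S_2)+(p+1)p^{-10}$. Extend $\chi$ and $\chi^*$ multiplicatively, so that $\nu(\chi_q^*)\ll q^{\epsilon-1}/\rad(q)$. Then
\[
\psi_m=\sum_{nq=m}(-\tfrac12)^{\omega(n)}\rho_n\chi_q,\qquad\psi^*_m=\sum_{nq=m}(\tfrac12)^{\omega(n)}\rho_n\chi^*_q,
\]
where $n$ is squarefree and prime to $q$, and $\omega(n)$ is its number of prime factors. Now apply Proposition \ref{prop:rho} to each of the $O(m^\epsilon)$ terms, noting that $n\cdot\rad(q)=\rad(m)$.
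\end{proof}

\section{A uniformity estimate for the large primes}\label{sec:unif}

The weight $\phi$ ignores the primes $p>Y$. In this section we show that $N(\phi)$ nevertheless counts the nontrivial Selmer elements with an acceptable error.

For $E=E_{AB}\in\EE_X^\pm$, let $K=\Q[x]/(x^3+Ax+B)$, and let $\xi\in K$ be the image of $x$. Write $\cO_K$, $D_K$ and $\Cl(K)$ for the maximal order, discriminant and class group of $K$. We call $E$ {\it exceptional} if $K$ is not a field or if $[\cO_K:\Z[\xi]]>Y$. The first lemma shows that the large primes matter only for exceptional curves.

\begin{lemma}\label{lem:index}
Let $f\in V(\Z)$ with $E_f=E$, and let $p\geq5$ be a prime not dividing $[\cO_K:\Z[\xi]]$. Then $f$ is soluble over $\Q_p$ and $|T_p(f)|=1$.
\end{lemma}

\begin{proof}
Suppose not. Then $f\in\cB_p$ or $\rho_p(f)\neq0$, by Lemmas \ref{lem:insol} and \ref{lem:tree}. Let $R$ be the ring of integers of the unramified quadratic extension of $\Q_p$. After applying an element of $G(R)$, we may assume that $f$ is congruent modulo $p$ to $cx^2y^2$ or to $ax^4$, or else that $p^2\mid a$ and $p\mid b$. In each case we have
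\[
bd-4ae=pb_0,\qquad ad^2+b^2e-4ace=p^2a_0
\]
with $a_0,b_0\in R$. The formulas for $I$ and $J$ show that $\zeta=4\xi-c/3$ is a root of $x^3+cx^2+pb_0x+p^2a_0$. Hence $\zeta'=\zeta(\zeta+c)/p$ satisfies $\zeta'^2+b_0\zeta'+a_0(\zeta+c)=0$. So $\zeta'$ is integral over $R[\xi]=R[\zeta]$ but does not lie in it. On the other hand, $R[\xi]=\cO_K\otimes R$ is integrally closed, since $R$ is unramified over $\Z_p$. This is a contradiction.
\end{proof}

Bhargava \cite[Theorem 5]{Bh} proved that the average of $|\Cl(K)[2]|$ is $5/4$ over totally real cubic fields and $3/2$ over complex cubic fields, when the fields are ordered by $|D_K|$. There are $O(D)$ cubic fields with $|D_K|\leq D$ by \cite{DH}. Therefore
\begin{equation}\label{eq:Bh}
\sum_{\substack{K\text{ cubic field}\\|D_K|\leq D}}|\Cl(K)[2]|\ll D.
\end{equation}

\begin{lemma}\label{lem:exc}
The number of classes for which $E_f$ is an exceptional curve in $\EE_X^\pm$ is $O(Y^{13/3+\epsilon})$.
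\end{lemma}

\begin{proof}
We begin with the usual $2$-descent bound for a fixed curve $E$. The $G(\Q)$-orbits of rational forms with $E_f=E$ inject into $H^1(\Q,E[2])\subset K^\times/K^{\times2}$ (see for instance \cite{CF}). The image of $f$ is the class of the $E[2]$-torsor formed by its four roots. When $f$ is integral, this torsor is unramified at every prime not dividing $2\Delta(f)$. The corresponding element of $K^\times/K^{\times2}$ thus has even valuation outside the set $S$ of primes of $K$ dividing $2\Delta(f)$. The number of such elements is at most
\[
|\cO_{K,S}^\times/\cO_{K,S}^{\times2}|\cdot|\Cl(K)[2]|\ll Y^\epsilon|\Cl(K)[2]|.
\]

All complex roots of $x^3+Ax+B$ are $O(Y)$. If $K$ is not a field, then one of them is an integer, and together with $A$ it determines $B$. There are thus $O(Y^3)$ such curves, and each has $|\Cl(K)[2]|\ll Y^\epsilon$ by genus theory.

For the other exceptional curves, $K$ is a cubic field with $|D_K|\leq|4A^3+27B^2|/Y^2\ll Y^4$. Given $K$, the curve is determined by $\xi$. This is a nonzero vector of length $O(Y)$ in the lattice of elements of trace zero in $\cO_K\subset K\otimes\R$. That lattice has rank $2$ and covolume $\asymp|D_K|^{1/2}$. Each of its nonzero vectors generates an order of $K$, whose discriminant is at least $|D_K|$ in absolute value, and so has length $\gg|D_K|^{1/6}$. Hence there are $O(Y^2|D_K|^{-1/2}+Y|D_K|^{-1/6})$ choices for $\xi$. By \eqref{eq:Bh} and partial summation, the number of classes arising from these curves is
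\[
\ll Y^\epsilon\sum_{|D_K|\ll Y^4}|\Cl(K)[2]|\Bigl(\frac{Y^2}{|D_K|^{1/2}}+\frac Y{|D_K|^{1/6}}\Bigr)\ll Y^{4+\epsilon}+Y^{13/3+\epsilon},
\]
as required.
\end{proof}

\begin{proposition}\label{prop:reduce}
We have $\displaystyle\sum_{E\in\EE_X^\pm}(|\Sel_2(E)|-1)=N(\phi)+O(Y^{13/3+\epsilon})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:unfold} and Proposition \ref{prop:mass}, $N(\phi)$ is, up to $O(Y^{4+\epsilon})$, the sum of the masses \eqref{eq:mass} over the classes in $Y\Omega$ with no rational linear factor. Let $f$ belong to such a class and let $p>Y$. Since $0<H(f)<Y^6$, we cannot have both $p^4\mid A(f)$ and $p^6\mid B(f)$ when these are integers. It follows that a class of nonzero mass has $E_f\in\EE_X^\pm$.

It also follows that no model of such an $f$ at a prime $p>Y$ is divisible by $p^2$. Then \eqref{eq:rho4} and Lemma \ref{lem:tree} give $|T_p(f)|\leq5^{v_p(\Delta(f))}$. As $0<|\Delta(f)|\ll Y^6$, we have $\sum_{p>Y}v_p(\Delta(f))\ll1$, and so every mass is $O(1)$. By Lemma \ref{lem:exc} and Theorem \ref{th:BS}(b), the exceptional curves thus contribute $O(Y^{13/3+\epsilon})$ to each side.

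If $E_f\in\EE_X^\pm$ is not exceptional, then $E_f(\Q)[2]$ is trivial. By Lemma \ref{lem:index}, the mass of the class is then $1$ if $f$ is locally soluble, and $0$ otherwise. The proposition now follows from Theorem \ref{th:BS}(b).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to evaluate $N(\phi)$. We first prove a pointwise sieve inequality, and then apply $N$ to it.

\begin{lemma}\label{lem:sieve}
If $1\leq M\leq Y\leq M^2$, then at every point of $V(\Z)$ we have
\[
\Bigl|\,\phi-\sum_{m\leq M}\psi_m\Bigr|\leq\sum_{M<m\leq M^2}\psi_m^*.
\]
\end{lemma}

\begin{proof}
Put $P(1):=Y$ and $R_1:=\phi$. For an integer $m>1$ with no prime factor exceeding $Y$, let $p=P(m)$ be its least prime factor, let $p^k\parallel m$, and put
\[
R_m:=\psi_{m/p^k}\cdot(\phi_p-F_{p,k-1})\cdot\prod_{\ell<p}\phi_\ell.
\]
Here and below, $\ell$ and $\ell'$ denote primes. By \eqref{eq:major} and the bound $|\phi_\ell|\leq1$, we have $|R_m|\leq\psi_m^*$. Moreover,
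\[
R_m-R_{mp}=\psi_m\prod_{\ell<p}\phi_\ell=\psi_m\Bigl(1+\sum_{\ell<p}(\phi_\ell-1)\prod_{\ell'<\ell}\phi_{\ell'}\Bigr).
\]
In other words,
\begin{equation}\label{eq:buchstab}
R_m=\psi_m+\sum_{\ell\leq P(m)}R_{m\ell},
\end{equation}
and the same telescoping sum proves this for $m=1$. Now sum \eqref{eq:buchstab} over $m\leq M$. The products $m\ell$ that occur on the right are distinct, and they include every integer in $(1,M]$. After cancellation, we find that $\phi-\sum_{m\leq M}\psi_m$ is the sum of those $R_{m\ell}$ with $m\ell>M$. Each such index is at most $M^2$, since $m\ell\leq Y$ if $m=1$, and $m\ell\leq m^2$ otherwise.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} Take $M=Y^{4/7}$. Since $N$ is linear and positive, Lemma \ref{lem:sieve} gives
\[
\Bigl|N(\phi)-\sum_{m\leq M}N(\psi_m)\Bigr|\leq\sum_{M<m\leq M^2}N(\psi_m^*).
\]
We evaluate every term of both sums by Corollary \ref{cor:psi}. The series $\sum_mm^{-\epsilon}/\rad(m)$ converges, as its Euler product shows. Hence
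\[
\sum_{m\leq M^2}\frac{m^\epsilon}{\rad(m)}\ll Y^{\epsilon},\qquad\sum_{m>M}\frac{m^{\epsilon-s}}{\rad(m)}\ll M^{\epsilon-s}\quad\mbox{for }s\in\{\tfrac12,1\},
\]
with our convention on $\epsilon$. In particular, the series
\[
C_{5/6}:=\sum_{m\geq1}c_{5/6}(\psi_m),\qquad C(\EE)^\pm:=\sum_{m\geq1}c_{3/4}(\psi_m)
\]
converge absolutely, and we obtain
\[
N(\phi)=C_{5/6}Y^5+C(\EE)^\pm Y^{9/2}+O\Bigl(Y^\epsilon\Bigl(\frac{Y^5}M+\frac{Y^{9/2}}{M^{1/2}}+YM^6\Bigr)\Bigr).
\]
The error is $O(Y^{31/7+\epsilon})$. Since $13/3<31/7$, Proposition \ref{prop:reduce} yields
\[
\sum_{E\in\EE_X^\pm}(|\Sel_2(E)|-1)=C_{5/6}X^{5/6}+C(\EE)^\pm X^{3/4}+O(X^{31/42+\epsilon}).
\]
Counting pairs $(A,B)$ and applying M\"obius inversion shows that $|\EE_X^\pm|=c^\pm X^{5/6}+O(X^{1/2})$ for some $c^\pm>0$. Theorem \ref{th:BS}(c) then forces $C_{5/6}=2c^\pm$. As $31/42=3/4-1/84$, the proof is complete. $\Box$

\end{document}
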